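\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{resultcor}[result]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{Asymptotically Optimal Bounds for Conjugacy Separability Growth in Nilpotent Groups}
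\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjugacy separability growth records how large a finite quotient must be to distinguish the conjugacy classes of two short elements. For torsion-free nilpotent groups of class $k$ and Hirsch length $h$, Der\'e and Vandeputte bounded it by a polynomial of degree at most $(k-1)h^2$, and asked whether the dependence on the class can be removed. We prove a smaller upper bound, which also allows torsion, and construct groups that match it asymptotically. The optimal degree is $(1+o(1))\kappa_kh^2$ whenever $h/k\to\infty$, where $\kappa_2=1/4$, $\kappa_3=9/16$ and $\kappa_k=(k-2)/2$ for $k\geq4$. It has order $kh^2$ in the whole range $2\le k<h$. The question therefore has a negative answer, and the optimal degree in terms of $h$ alone is cubic. The upper bound rests on a weighted estimate for minors in the adjoint representation. The examples come from Lie rings in which an element of large adjoint rank lies deep in the lower central series.
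\end{abstract}

\section{Introduction}

A group $G$ is conjugacy separable when its finite quotients detect conjugacy: two elements that become conjugate in all finite quotients are already conjugate in $G$. This property strengthens residual finiteness, and by an argument of Mal'cev \cite{Mal} it solves the conjugacy problem in finitely presented groups. Blackburn \cite{Bla} established it for finitely generated nilpotent groups.

Following Bou-Rabee's work on residual finiteness \cite{BouR}, Lawton, Louder and McReynolds \cite{LLM} made the property quantitative. Their function $\conj_G(n)$ is the least integer such that any two non-conjugate elements of word length at most $n$ remain non-conjugate in a quotient of at most that order. Its growth type is an invariant of $G$. The survey \cite{DFP} describes the subject.

Among nilpotent groups, Pengitore \cite{Pen} showed that the Heisenberg group of Hirsch length $2r+1$ has growth $n^{2r+1}$. Der\'e and Pengitore \cite{DP} proved a polynomial upper bound in general, and the lower bound $n^{k^2-1}$ for torsion-free groups of class $k\ge2$. To our knowledge, the best general upper bound so far is that of Der\'e and Vandeputte \cite{DV}: if $G$ is torsion-free of class $k\geq2$, then $\conj_G(n)\preceq n^m$ for
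\begin{equation}\label{eq:DV}
m=(k-1)\bigl(h(G)-h(Z(G))+1\bigr)\,h([G,G]),
\end{equation}
where $h(\cdot)$ is the Hirsch length. In class two they refine this bound and give matching examples, whose degree reaches about $h(G)^2/4$. They leave open how sharp \eqref{eq:DV} is in higher class, and ask in \cite[Question 1]{DV} whether $\conj_G(n)\preceq n^{Ch(G)^2}$ holds with an absolute constant $C$.

Our first result lowers the exponent and removes the hypothesis on torsion. We write $\gamma_iG$ for the lower central series.

\begin{result}\label{thm:A}
Let $G$ be a finitely generated nilpotent group of class $k$ that is not virtually abelian. Then $\conj_G(n)\preceq n^m$ for
\[
m=\bigl(h(G)-h(Z(G))+1\bigr)\,\delta(G),\qquad
\delta(G)=\sum_{i=2}^k\min\bigl\{h(\gamma_iG),\ h\bigl(G/(\gamma_iG\cdot Z(G))\bigr)\bigr\}.
\]
\end{result}

Each summand is at most $h([G,G])$ and at most $h(G)/2$. The exponent thus never exceeds \eqref{eq:DV}, and it is strictly smaller for every torsion-free group of class at least $3$.

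Our second result shows that Theorem \ref{thm:A} is asymptotically optimal as a bound in terms of class and Hirsch length. For $2\le k<h$, let $\mu(k,h)$ be the infimum of all $m$ such that $\conj_G(n)\preceq n^m$ for every finitely generated torsion-free nilpotent group $G$ of class at most $k$ and Hirsch length at most $h$. Put
\[
\kappa_2=\frac14,\qquad \kappa_3=\frac9{16},\qquad \kappa_k=\frac{k-2}{2}\quad(k\ge4).
\]

\begin{result}\label{thm:B}
There is an absolute constant $C$ such that, for all $2\le k<h$,
\[
\kappa_kh^2\Bigl(1-C\,(k/h)^{1/4}\Bigr)\ \le\ \mu(k,h)\ \le\ \kappa_kh^2+h .
\]
In particular, $\mu(k,h)=(1+o(1))\kappa_kh^2$ as $h/k\to\infty$, whether or not $k$ is fixed.
\end{result}

The case $k=2$ is contained in \cite{DV}; the new cases are $k\ge3$. The theorem also gives the order of magnitude of $\mu$ in the entire range.

\begin{resultcor}\label{cor:C}
There is an absolute constant $c>0$ such that, for all $2\le k<h$,
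\[
c\,kh^2\ \le\ \mu(k,h)\ \le\ \min\bigl\{\tfrac12kh^2,\ \tfrac14h^3\bigr\}.
\]
In particular $ch^3/2\le\mu(h-1,h)\le h^3/4$, and \cite[Question 1]{DV} has a negative answer.
\end{resultcor}

Both statements remain true, with the same proofs, if torsion is allowed in the definition of $\mu$. We do not determine the leading constant when $k$ is proportional to $h$.

Section \ref{sec:upper} proves the upper bounds. It follows the strategy of \cite[Section 3]{DV}, which builds on \cite{Bla,Pen,DP}: reduce to two elements that differ by a central element, linearize, and pass to a quotient with cyclic center. The gain comes from bounding the minors of $\Ad(a)-1$ by the weights of their rows and columns, where \cite{DV} uses the operator norm. Section \ref{sec:sharp} proves the lower bounds. From \cite[Section 4.4]{DV} we take the use of a chain of relations $Pe_i=e_{i+1}$ to force a central element to have large order, and from there and \cite{Pen} the use of a commutator pairing to turn large order into a large quotient. Similar chains occur in work of Bridson and Riley on conjugator length \cite{BR}. Two features are new. We produce the coefficient $P$ from an element of length about $P^{1/k}$, at a negligible cost in Hirsch length. We also arrange that the $e_i$ take part in the pairing themselves.

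\section{Preliminaries}

\subsection{Effective separability}

Fix a finite generating set of a conjugacy separable group $G$, with word norm $\norm{\cdot}$. We write $a\sim b$ for conjugacy and $[a,b]=aba^{-1}b^{-1}$. A quotient \textbf{separates} $a$ and $b$ if their images are not conjugate. For $a\not\sim b$, let $\mathrm D_G(a,b)$ be the least order of a separating quotient. Then $\conj_G(n)$ is the maximum of $\mathrm D_G(a,b)$ over such pairs with $\norm a,\norm b\le n$. We write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some $C$ and all $n\geq1$.

\begin{lemma}\label{lem:central}
Let $a,b$ be non-conjugate elements of a group $Q$. The set $S=\{c\in Z(Q)\mid ac\sim a\}$ is a subgroup, and $Q/S$ separates $a$ and $b$. If $Q$ is finite and no proper quotient of $Q$ separates $a$ and $b$, then $Z(Q)$ is cyclic.
\end{lemma}

\begin{proof}
The group $Z(Q)$ acts by multiplication on the conjugacy classes of $Q$, and $S$ is the stabilizer of the class of $a$. If $a$ and $b$ were conjugate modulo $S$, then $b\sim ac\sim a$ for some $c\in S$, a contradiction.

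Under the further hypothesis we get $S=1$, so at most one $c\in Z(Q)$ satisfies $b\sim ac$, and $c\neq1$. Every non-trivial subgroup of $Z(Q)$ contains such a $c$, because $a$ and $b$ are conjugate modulo that subgroup. Hence $Z(Q)$ has at most one subgroup of prime order, and is cyclic.
\end{proof}

\subsection{Nilpotent groups}

Let $G$ be finitely generated and nilpotent, with finite torsion subgroup $\Tor(G)$. Let $L$ be the rational Mal'cev Lie algebra of $G/\Tor(G)$. We use the following standard facts; see \cite[Chapter 6]{Seg}. The map $\log\colon G\to L$ has the cosets of $\Tor(G)$ as its fibers, and
\[
\log(gg')=\log g*\log g',\qquad \log(aga^{-1})=\Ad(a)\log g,\qquad \Ad(a)=e^{\ad\log a}.
\]
Here $*$ is the Baker--Campbell--Hausdorff product, a polynomial map defined over $\QQ$. The additive span $\Lambda$ of $\log G$ is an $\Ad(G)$-invariant lattice in $L$. For each subgroup $K$ of finite index, $\log K$ contains $m\Lambda$ for some integer $m\ge1$.

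The logarithms of $\gamma_iG$ and $Z(G)$ span $\gamma_iL$ and $Z(L)$. Therefore
\begin{equation}\label{eq:delta}
\delta(G)=\sum_{i\geq2}\min\bigl\{\dim\gamma_iL,\ \dim L/(\gamma_iL+Z(L))\bigr\}.
\end{equation}
No summand increases when $L$ is replaced by a quotient.

A basis $b_1,\dots,b_h$ of $L$ is \textbf{adapted} if each $\gamma_iL$ is spanned by a subset of it. The \textbf{weight} $w_j$ of $b_j$ is the largest $i$ with $b_j\in\gamma_iL$. The Guivarc'h norm of $x=\sum x_jb_j$ is $\norm x_{\mathrm g}=\max_j|x_j|^{1/w_j}$. We rely on two published results.

\begin{theorem}[\cite{Gui}, see also {\cite[Theorem 2.7]{Bre}}]\label{thm:guiv}
There is a constant $C$ such that $\norm g\le C\norm{\log g}_{\mathrm g}+C$ and $\norm{\log g}_{\mathrm g}\le C\norm g+C$ for all $g\in G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.7]{MMNV}}]\label{thm:CL}
There is a polynomial $p$, depending on $G$ and its generating set, such that conjugate elements of length at most $n$ are conjugate by an element of length at most $p(n)$.
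\end{theorem}

The next lemma lets us control the exponent of a separating quotient in place of its order.

\begin{lemma}\label{lem:exponent}
There is a constant $C$ such that, if $a,b\in G$ are separated by a finite quotient of exponent at most $e$, then $\mathrm D_G(a,b)\le Ce^{h(G)-h(Z(G))+1}$.
\end{lemma}

\begin{proof}
Pass to a smallest further quotient $Q$ that separates $a$ and $b$. By Lemma \ref{lem:central}, $|Z(Q)|\le e$. The group $Q/Z(Q)$ is a quotient of $G/Z(G)$. Fix a subnormal series of $G/Z(G)$ with cyclic factors. Each of its $h(G)-h(Z(G))$ infinite factors contributes at most $e$ to $|Q/Z(Q)|$, and the finite factors contribute a bounded amount.
\end{proof}

\subsection{Separability in modules}

Let $T$ be an integral $h\times h$ matrix of rank $\rho$, and put $\Delta(T)=[\ZZ^h\cap T\QQ^h:T\ZZ^h]$. By the Smith normal form, $\Delta(T)$ is the greatest common divisor of the $\rho\times\rho$ minors of $T$, with $\Delta(0)=1$.

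\begin{lemma}\label{lem:module}
Let $c\in\ZZ^h$.
\begin{enumerate}
\item If $c\in T\QQ^h$ and $c-Tx\in q\Delta(T)\ZZ^h$ for some $x\in\ZZ^h$ and $q\geq1$, then $c=T(x+y)$ for some $y\in q\ZZ^h$.
\item If $c\notin T\QQ^h$ and the entries of $T$ and $c$ have absolute value at most $R\ge2$, then $c\notin T\ZZ^h+q\ZZ^h$ for some positive integer $q\le C\log R$, where $C$ depends only on $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $c-Tx\in q\Delta(T)(\ZZ^h\cap T\QQ^h)\subset qT\ZZ^h$.

In the second case, the matrix $(T\mid c)$ has a non-zero minor $M$ of size $\rho+1$, which must use the last column. Replacing $c$ by $c-Tx$ does not change $M$. Thus $c\in T\ZZ^h+q\ZZ^h$ implies $q\mid M$. We have $|M|\le h!\,R^h$, and by Chebyshev's estimate $\operatorname{lcm}(1,\dots,q)$ grows exponentially in $q$. So some $q\le C\log R$ does not divide $M$.
\end{proof}

\section{General upper bound}\label{sec:upper}

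Throughout this section $G$, $L$ and $\Lambda$ are as above, and constants may depend on $G$ and on the choices fixed for it. For $a\in G$ put $T_a=\Ad(a)-1$, viewed as an integral matrix in a fixed basis of $\Lambda$.

\subsection{Relation to the Lie algebra}

Since $G$ is residually finite, it has a normal subgroup $K$ of finite index with $K\cap\Tor(G)=1$. Fix an integer $m\geq1$ such that $m\Lambda\subset\log K$ and such that $m$ clears all denominators of the polynomial maps $x*y$ and $(-x)*(x+y)$ in coordinates on $\Lambda$. Both $x*y-x$ and $(-x)*(x+y)$ vanish at $y=0$. Hence for every $q\geq1$,
\begin{equation}\label{eq:bch}
x*y-x\in q\Lambda\quad\text{and}\quad(-x)*(x+y)\in q\Lambda\qquad(x\in\Lambda,\ y\in mq\Lambda).
\end{equation}
All monomials of $x*y-x-y$ have degree at least two, so $mq\Lambda$ is closed under $*$. It follows that
\[
N_q=\{g\in K\mid\log g\in mq\Lambda\}
\]
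is a normal subgroup of $G$. The quotient $G/N_q$ has exponent dividing $mq[G:K]$, and so is finite.

\begin{proposition}\label{prop:modulus}
There is a constant $C$ with the following property. If $a,c\in G$ satisfy $\log c\in Z(L)$ and $a\not\sim ca$, then $G/N_q$ separates $a$ and $ca$ for some
\[
q\le C\max\bigl\{\Delta(T_a),\ \log(2+\norm a+\norm c)\bigr\}.
\]
\end{proposition}

\begin{proof}
Suppose that $g^{-1}ag\equiv ca$ modulo $N_q$. Then $aga^{-1}=gc\nu$ with $\nu\in N_q$. As $\log c$ is central, taking logarithms gives $\Ad(a)\log g=(\log g*\log\nu)+\log c$. By \eqref{eq:bch},
\begin{equation}\label{eq:linear}
\log c-T_a\log g\in q\Lambda .
\end{equation}
We choose $q$ so that this leads to a contradiction.

Assume first that $\log c\notin T_aL$. By Theorem \ref{thm:guiv}, the entries of $T_a$ and $\log c$ are polynomially bounded in $\norm a+\norm c$. Lemma \ref{lem:module}(2) provides a $q$ of the required size for which \eqref{eq:linear} is impossible.

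Now assume that $\log c\in T_aL$, and take $q=m^2\Delta(T_a)$. By \eqref{eq:linear} and Lemma \ref{lem:module}(1), we have $\log c=T_a(\log g+y)$ with $y\in m^2\Lambda$. By \eqref{eq:bch}, the element $(-\log g)*(\log g+y)$ lies in $m\Lambda\subset\log K$. Hence $\log g+y=\log g'$ for some $g'\in gK$, and
\[
\log(ag'a^{-1})=\log g'+\log c=\log(g'c).
\]
So $ag'a^{-1}$ and $g'c$ agree modulo $\Tor(G)$. They also agree modulo $K$, because $g'\in gK$ and $\nu\in K$. Thus they are equal, which says that $g'^{-1}ag'=ca$. This is a contradiction.
\end{proof}

\subsection{Bounding the determinant}

\begin{proposition}\label{prop:minors}
There is a constant $C$ such that $\Delta(T_a)\le Cn^{\delta(G)}$ whenever $\norm a\le n$ and $n\geq1$.
\end{proposition}

\begin{proof}
It suffices to bound every minor of $T_a$ by $Cn^{\delta(G)}$. By the Cauchy--Binet formula we may do so in any fixed basis of $L$. Choose an adapted basis $b_1,\dots,b_h$ of which a subset spans $Z(L)$. Such a basis exists, since a flag and one further subspace always admit a common basis.

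The $j$-th coordinate of $\log a$ is $O(n^{w_j})$ by Theorem \ref{thm:guiv}. Since $[\gamma_iL,\gamma_jL]\subset\gamma_{i+j}L$, the $(i,j)$ entry of $\ad\log a$ is $O(n^{w_i-w_j})$, and it is zero unless $w_i>w_j$. This property passes to powers, and hence to $T_a$. Expanding the determinant, the minor with row set $I$ and column set $J$ is $O(n^W)$, where
\[
W=\sum_{i\in I}w_i-\sum_{j\in J}w_j=\sum_{p\geq2}\bigl(|I_{\ge p}|-|J_{\ge p}|\bigr).
\]
Here $I_{\ge p}$ is the set of indices in $I$ of weight at least $p$, and $I_{<p}$ will denote its complement in $I$.

The $p$-th term is at most $|I_{\geq p}|\le\dim\gamma_pL$. As $|I|=|J|$, it also equals $|J_{<p}|-|I_{<p}|$. If the minor is non-zero, then $b_j\notin Z(L)$ for all $j\in J$, because $T_a$ kills $Z(L)$. In that case $|J_{<p}|\le\dim L/(\gamma_pL+Z(L))$. By \eqref{eq:delta}, every non-zero minor therefore has $W\le\delta(G)$.
\end{proof}

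\subsection{Bounding $\conj$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a\not\sim b$ have length at most $n$, with $n\geq2$. Put $G_i=\log^{-1}(\gamma_iL)$, so that $G_1=G$ and $G_{k+1}=\Tor(G)$. Let $i\le k+1$ be maximal such that $a$ and $b$ are conjugate modulo $G_i$. Put $H=G/G_{i+1}$ if $i\le k$, and $H=G$ if $i=k+1$. Then $H$ separates $a$ and $b$, and $\delta(H)\le\delta(G)$ by \eqref{eq:delta}. Only finitely many groups $H$ occur, so the constants below can be chosen uniformly.

Theorem \ref{thm:CL}, applied to $G/G_i$, gives $g\in G$ of length polynomial in $n$ with $c=gbg^{-1}a^{-1}\in G_i$. Then $b\sim ca$, the length of $c$ is polynomial in $n$, and $\log c$ is central in the Lie algebra of $H$. Apply Propositions \ref{prop:modulus} and \ref{prop:minors} to $H$. They show that $a$ and $b$ are separated by a finite quotient of exponent at most $C(n^{\delta(G)}+\log n)$. This is also a quotient of $G$, so Lemma \ref{lem:exponent} yields
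\begin{equation}\label{eq:final}
\mathrm D_G(a,b)\le C'\bigl(n^{\delta(G)}+\log n\bigr)^{h(G)-h(Z(G))+1}.
\end{equation}
If $G$ is not virtually abelian, then $L$ is non-abelian and $\delta(G)\geq1$. The theorem follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:B} and Corollary \ref{cor:C}]
Let $G$ have class at most $k$ and Hirsch length at most $h$. If $L$ is abelian, then \eqref{eq:final} gives a logarithmic bound. Otherwise put $y=h(Z(G))\geq1$. The summands of \eqref{eq:delta} with $i<k$ are at most $h/2$. The summand with $i=k$ is at most $y$, since $\gamma_kL$ is central. The exponent in Theorem \ref{thm:A} is therefore at most
\[
F(y)=(h+1-y)\Bigl(\frac{k-2}2\,h+y\Bigr).
\]
For $k\geq4$ we have $F(y)-F(1)=(y-1)(h-\kappa_kh-y)\le0$ and $F(1)=\kappa_kh^2+h$. For $k=2,3$, the inequality of arithmetic and geometric means gives $F(y)\le\frac14(kh/2+1)^2\le\kappa_kh^2+h$. In all cases $\kappa_kh^2+h\le kh^2/2$.

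Finally, the non-zero numbers $\dim\gamma_iL$ with $i\geq2$ are distinct and smaller than $h$. Hence $\delta(G)\le\sum_{j=1}^{h-1}\min\{j,h-j\}\le h^2/4$, and the exponent is at most $h^3/4$.
\end{proof}

\section{Sharpness of the upper bound}\label{sec:sharp}

All Lie rings in this section are nilpotent, and their additive groups are free abelian of finite rank.

\subsection{Lower bounds from Lie rings}

\begin{proposition}\label{prop:criterion}
Let $\mf g$ be a Lie ring of class at most $k$, where $k\geq2$. Let $z\neq0$ and $v$ be central elements, let $f_1,\dots,f_r,g_1,\dots,g_r\in\mf g$, and let $\theta$ be a positive integer. Fix $c_0\in\mf g$ and $c_i\in\gamma_i\mf g$ for $1\le i\le k$, and put $a_N=\sum_{i=0}^kN^ic_i$. Suppose that for every power $N\geq2$ of two, the additive group $R_N=[a_N,\mf g]$ satisfies the following.
\begin{enumerate}
\item We have $v-N^\theta z\in R_N$ and $R_N\cap\ZZ z=0$.
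\item For all $i,j$ we have $[g_i,g_j]=0$, and $[f_i,g_j]$ is central. Moreover $[f_i,g_j]\in m_{ij}z+R_N$ for a matrix $(m_{ij})\in\mathrm{GL}_r(\ZZ)$, which may depend on $N$.
\end{enumerate}
Then there is a finitely generated torsion-free nilpotent group $G$ of class at most $k$ and Hirsch length $\rk\mf g+2$ with $n^{2r\theta}\preceq\conj_G(n)$.
\end{proposition}

\begin{proof}
Let $\mf g'=\mf g\oplus\ZZ b\oplus\ZZ b'$, where $[b,b']=v$ and $b,b'$ commute with $\mf g$. This Lie ring has class at most $k$. Let $M$ be a common denominator for the Baker--Campbell--Hausdorff series up to degree $k$. Then $G=\exp(M\mf g')$ is a finitely generated torsion-free nilpotent group with Mal'cev Lie algebra $\mf g'\otimes\QQ$.

For $x\in\mf g'$ write $\hat x=\exp(Mx)$, and for central $c$ write $\check c=\exp(M^2c)$. We claim that, for central $c$,
\begin{equation}\label{eq:comm}
\hat x\hat y\hat x^{-1}=\hat y\check c\quad\Longleftrightarrow\quad[x,y]=c .
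\end{equation}
Indeed, the left side says that $(e^{M\ad x}-1)y=Mc$. We can write $e^{M\ad x}-1=\varphi\circ M\ad x$, where $\varphi$ is a polynomial in $\ad x$ with constant term $1$. The map $\varphi$ is invertible and fixes $c$, which proves the claim.

Put $a=a_N+2b$ and $\alpha=\hat a$. By \eqref{eq:comm}, a central element $c$ satisfies $\alpha\sim\alpha\check c$ exactly when
\[
c\in[a,\mf g']=R_N+2\ZZ v .
\]
By (1), no non-zero multiple of $v$ lies in $R_N$. Hence $\alpha\not\sim\alpha\check v$. In an adapted basis, a coordinate of $a$ of weight $w$ is a polynomial in $N$ of degree at most $w$. By Theorem \ref{thm:guiv}, both $\alpha$ and $\alpha\check v$ have length at most $CN$, with $C$ independent of $N$.

Let $Q$ be a finite quotient separating $\alpha$ and $\alpha\check v$. By Lemma \ref{lem:central}, after passing to a smaller quotient we may assume that $\check c=1$ in $Q$ for all central $c\in R_N+2\ZZ v$. We now compute in $Q$. There $\check v$ has order exactly $2$, and $\check z^{N^\theta}=\check v$. Since $N$ is a power of two, $\check z$ has order $q=2N^\theta$. By (2) and \eqref{eq:comm}, the $\hat g_j$ commute with each other and $[\hat f_i,\hat g_j]=\check z^{m_{ij}}$.

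Let $H\le Q$ be generated by the $\hat f_i$ and $\hat g_j$, and let $H_0$ be generated by the $\hat g_j$. Since $\check z$ is central, the maps
\[
H\to\langle\check z\rangle^r,\quad x\mapsto([x,\hat g_j])_j,
\qquad\text{and}\qquad
H_0\to\langle\check z\rangle^r,\quad x\mapsto([\hat f_i,x])_i
\]
are homomorphisms. Both are surjective, because $(m_{ij})$ is invertible over $\ZZ$. The kernel of the first contains $H_0$. Therefore $|Q|\geq[H:H_0]\,|H_0|\geq q^{2r}$.

We have shown that $\conj_G(CN)\geq N^{2r\theta}$ for all powers $N\geq2$ of two. As $\conj_G$ is non-decreasing, the result follows.
\end{proof}

\subsection{Deep operators of large rank}

To make $\theta$ large we need an element of large rank far down the lower central series, while everything used to generate it must have small total rank. We obtain it as a sum of many long commutators that all pass through one thin module.

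\begin{definition}
A \textbf{parameter set} is a quadruple $(w,s,t,j)$ of positive integers with $j\le\max\{1,w-1\}$. Its \textbf{length} $l$, \textbf{depth} $d$ and \textbf{cost} $\omega$ are
\[
l=sjt,\qquad d=w-j+1,\qquad\omega=wt+ws+s^2j .
\]
\end{definition}

For a parameter set, let $V=X\oplus Y\oplus E$ be free abelian, where $X$ has basis $x_0,\dots,x_l$, the group $E$ has basis $e_1,\dots,e_l$, and $Y$ has rank $(w-1)t$. Thus $\rk V\le2l+\omega$. Put $e_0=e_{l+1}=0$. Define endomorphisms $u,u'$ of $V$ that vanish on $Y\oplus E$ and satisfy
\[
ux_i=e_i,\qquad u'x_i=e_{i+1}\qquad(0\le i\le l).
\]

\begin{lemma}\label{lem:deep}
There is a non-unital associative ring $\cA\subset\mathrm{End}(V)$ containing $u$ and $u'$ such that
\[
\cA V\subset Y\oplus E,\qquad\cA E=0,\qquad\cA^{w+1}=0,\qquad\rk\cA\le3\omega,
\]
and such that $u\in\gamma_d\cA$ when $\cA$ is viewed as a Lie ring under the commutator.
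\end{lemma}

\begin{proof}
If $w=1$, then $Y=0$ and $d=1$, and we take $\cA=\ZZ u+\ZZ u'$. Let $w\geq2$. Relabel the indices $1,\dots,l$ of both the $x_i$ and the $e_i$, in the same way, as triples $(\alpha,i,\beta)$ with $1\le\alpha\le s$, $0\le i<j$ and $1\le\beta\le t$. Give $Y$ a basis $y_{i,\beta}$ with $0\le i\le w-2$ and $1\le\beta\le t$. Define $\tau$, $p_\alpha$ and $q_\alpha$ by
\[
\tau y_{i,\beta}=y_{i+1,\beta}\quad(i<w-2),\qquad
p_\alpha x_{\alpha,i,\beta}=y_{i,\beta},\qquad
q_\alpha y_{d-2+i,\beta}=e_{\alpha,i,\beta}\quad(0\le i<j),
\]
with each map sending all other basis vectors to zero. These formulas make sense because $d\geq2$ and $d-2+(j-1)=w-2$. Let $\cA$ be generated by $u'$, $\tau$ and all $p_\alpha$ and $q_\alpha$. Clearly $\cA V\subset Y\oplus E$ and $\cA E=0$.

It follows that $u'\cA=p_\alpha\cA=0$ and $\cA u'=\cA q_\alpha=0$. Also $\tau^{w-1}=0$. Every non-zero word in the generators is therefore among
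\[
u',\qquad\tau^i\ (i\geq1),\qquad\tau^ip_\alpha,\qquad q_\alpha\tau^i,\qquad q_\alpha\tau^ip_{\alpha'}\qquad(0\le i\le w-2).
\]
These words have length at most $w$, so $\cA^{w+1}=0$. The word $q_\alpha\tau^ip_{\alpha'}$ vanishes unless $i+j-1\geq d-2$, that is, unless $i\geq w-2j$. Counting words gives
\[
\rk\cA\le(w-1)+2s(w-1)+s^2(2j-1)\le3\omega .
\]
Finally, $u=\sum_\alpha q_\alpha\tau^{d-2}p_\alpha$, as one sees on the basis. Since $p_\alpha\cA=0$, each summand equals the commutator $[q_\alpha,(\ad\tau)^{d-2}p_\alpha]$, which has length $d$.
\end{proof}

Note that $u\cA=u'\cA=\cA u=\cA u'=0$, so $u$ and $u'$ are central in $\cA$.

\subsection{Construction of the examples}

A parameter set gives rise to two Lie rings. The first is the semidirect product
\[
\mf b=\cA\ltimes V,\qquad[\xi,f]=\xi f,\qquad[f,g]=0\qquad(\xi\in\cA,\ f,g\in V).
\]
It has class at most $w+1$ and rank at most $2l+4\omega$. In the second, the class may be one higher and $E$ pairs with $X$. Let $\langle\cdot,\cdot\rangle$ be the inner product on $V$ for which the chosen basis is orthonormal.

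\begin{lemma}\label{lem:a}
There is a Lie ring $\mf a=\cA\ltimes(V\oplus U)$ of class at most $w+2$ and rank at most $2l+11\omega$, in which $[\xi,f]=\xi f$ for $\xi\in\cA$ and $f\in V$, and $U=[V,V]$. It has linearly independent central elements $z,z'\in U$ such that:
\begin{enumerate}
\item $[e,f]=\langle e,u'f\rangle z-\langle e,uf\rangle z'$ for all $e\in E$ and $f\in V$;
\item $[Pu-u',U]=\ZZ(Pz-z')$ for every integer $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be free abelian on $z,z'$, and define $B\colon V\times V\to Z_0$ by
\[
B(f,g)=\langle f,u'g\rangle z-\langle f,ug\rangle z'.
\]
Then $B(f,g)=0$ whenever $g\in Y\oplus E$, and in particular whenever $g\in\cA V$.

Put $\cA^+=\ZZ\,\mathrm{id}\oplus\cA$. The group $\Hom_\ZZ(\cA^+,Z_0)$ is a left $\cA$-module under $(\xi\phi)(\eta)=\phi(\eta\xi)$. Identify $Z_0$ with the subgroup of maps that vanish on $\cA$, by evaluating at $\mathrm{id}$. This subgroup is killed by $\cA$. For $f,g\in V$ define $[f,g]\in\Hom_\ZZ(\cA^+,Z_0)$ by
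\[
[f,g](\eta)=B(\eta f,g)-B(\eta g,f).
\]
This bracket is bilinear and alternating. For $\xi\in\cA$ we have $[\xi f,g](\eta)=B(\eta\xi f,g)$ and $[f,\xi g](\eta)=-B(\eta\xi g,f)$. Consequently
\begin{equation}\label{eq:der}
\xi[f,g]=[\xi f,g]+[f,\xi g],\qquad\text{and}\qquad[\cA V,\cA V]=0 .
\end{equation}
Let $U$ be the span of all $[f,g]$. It is an $\cA$-submodule by \eqref{eq:der}, and $\rk U\le2(\rk\cA+1)\le7\omega$. Declare $U$ to commute with $V\oplus U$. Then $V\oplus U$ is a Lie ring of class at most two, on which $\cA$ acts by derivations. Let $\mf a$ be the semidirect product. Its rank is as claimed.

The Lie ring $\mf a$ is generated by $\cA$ and $V$. Consider an iterated bracket of at least $w+3$ such generators. If at most one entry lies in $V$, it vanishes because $\cA^{w+1}=0$. If at least three do, it vanishes because $U$ commutes with $V\oplus U$. If exactly two do, then by \eqref{eq:der} it is a sum of terms $[\xi f,\xi'g]$, where $\xi$ and $\xi'$ are possibly empty products of elements of $\cA$ of total length at least $w+1$. Either both products are non-empty, or one lies in $\cA^{w+1}$. In both cases the term is zero. Thus the class is at most $w+2$.

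For $e\in E$ we have $[e,f](\eta)=B(\eta e,f)$, which vanishes for $\eta\in\cA$. This proves (1). In particular $z=[e_1,x_0]$ and $z'=-[e_l,x_l]$ lie in $U$, and they are central in $\mf a$.

For (2), put $A=Pu-u'$, so that $AV\subset E$. By \eqref{eq:der} and (1),
\[
A[f,g]=B(Af,g)-B(Ag,f)=\bigl(\langle uf,u'g\rangle-\langle ug,u'f\rangle\bigr)(Pz-z').
\]
The scalar on the right equals $1$ for $f=x_1$ and $g=x_0$.
\end{proof}

We now join a ring of each type in series. Both are needed at once only in class three.

\begin{proposition}\label{prop:examples}
Let $k\geq2$. Choose a parameter set with $w=k-2$ and a second one, marked by tildes, with $\tilde w=k-1$. One of the two may be omitted, in which case its length, depth and cost are taken to be zero; for $k=2$ the first is omitted. Put
\[
r=l+\lfloor\tilde l/2\rfloor,\qquad\theta=dl+\tilde d\,\tilde l .
\]
Then there is a finitely generated torsion-free nilpotent group $G$ of class at most $k$ with
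\[
h(G)\le2(l+\tilde l)+11(\omega+\tilde\omega)+5\qquad\text{and}\qquad n^{2r\theta}\preceq\conj_G(n).
\]
\end{proposition}

\begin{proof}
We write the proof with both parameter sets present. If the first is omitted, delete $\mf a$ and all terms and relations involving $u,u',x_i,e_i,z'$, and put $z=v'$. If the second is omitted, delete everything that carries a tilde, and put $v=v'$.

Let $\mf a$ be the ring of Lemma \ref{lem:a} for the first parameter set, and let $\tilde{\mf b}=\tilde\cA\ltimes\tilde V$. The direct product
\[
\mf p=\mf a\times\tilde{\mf b}\times\ZZ\sigma\times\ZZ v'\times\ZZ v
\]
has class at most $k$. Let $\pi$ be the projection of $\mf p$ onto $X\oplus\tilde X\oplus\ZZ\sigma$ along the other summands. It kills $[\mf p,\mf p]$ and the central elements $z,z',v',v$. Define an alternating bilinear map $\psi$ on the image of $\pi$ by
\begin{gather*}
\psi(\sigma,x_0)=z,\qquad\psi(\sigma,x_l)=-v',\qquad\psi(\sigma,\tilde x_0)=v',\qquad\psi(\sigma,\tilde x_{\tilde l})=-v,\\
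\psi(\tilde x_{2i-1},\tilde x_{2i})=z\qquad(1\le i\le\tilde l/2),
\end{gather*}
with value zero on all other unordered pairs of basis vectors.

Let $\mf g$ be the additive group of $\mf p$ with the new bracket $[x,y]+\psi(\pi x,\pi y)$. The values of $\psi$ are central in $\mf p$, and $\pi$ kills both these values and $[\mf p,\mf p]$. So brackets of length at least three are unchanged, and $\mf g$ is a Lie ring of class at most $k$. The elements $z,z',v',v$ remain central. The brackets on $\cA$ and $\tilde\cA$ are also unchanged, so $u\in\gamma_d\mf g$ and $\tilde u\in\gamma_{\tilde d}\mf g$.

We apply Proposition \ref{prop:criterion} to
\[
a_N=(Pu-u')+(\tilde P\tilde u-\tilde u')+\sigma,\qquad P=N^d,\quad\tilde P=N^{\tilde d}.
\]
The element $a_N$ commutes with $\sigma$, $v'$ and $v$, with $\cA\oplus Y\oplus E$, and with $\tilde\cA\oplus\tilde Y\oplus\tilde E$. Bracketing it with $U$, with the $x_i$ and with the $\tilde x_i$ shows that $R_N=[a_N,\mf g]$ is spanned by $Pz-z'$ and the elements
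\begin{align*}
&z-e_1,&&Pe_i-e_{i+1}\quad(1\le i<l),&&Pe_l-v',\\
&v'-\tilde e_1,&&\tilde P\tilde e_i-\tilde e_{i+1}\quad(1\le i<\tilde l),&&\tilde P\tilde e_{\tilde l}-v .
\end{align*}
The vectors $z,z',e_1,\dots,e_l,v',\tilde e_1,\dots,\tilde e_{\tilde l},v$ are linearly independent. Each generator of $R_N$ expresses one vector of this list as a multiple of an earlier one, and each vector other than $z$ is so expressed exactly once. Their span modulo $R_N$ is therefore infinite cyclic, generated by $z$. In it,
\[
v\equiv P^l\tilde P^{\tilde l}z=N^\theta z .
\]
This is condition (1).

For condition (2), take
\[
(f_1,\dots,f_r)=(x_0,\dots,x_{l-1},\tilde x_1,\tilde x_3,\dots),\qquad
(g_1,\dots,g_r)=(e_1,\dots,e_l,\tilde x_2,\tilde x_4,\dots).
\]
The $g_i$ commute with each other. By Lemma \ref{lem:a}(1), the only non-zero brackets between the two lists are
\[
[x_{i-1},e_i]=-z,\qquad[x_i,e_i]=z'\equiv Pz \pmod{R_N},\qquad[\tilde x_{2i-1},\tilde x_{2i}]=z .
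\]
They are central, and $(m_{ij})$ is triangular with diagonal entries $\pm1$. Proposition \ref{prop:criterion} now gives the group $G$, with $h(G)=\rk\mf g+2$ bounded as stated.
\end{proof}

\begin{example}
Take $(w,s,t,j)=(2j,1,1,j)$ and omit the second parameter set. Then $l=j$, $d=j+1$ and $\omega=5j$. The resulting group has Hirsch length at most $57j+5$, and $n^{2j^2(j+1)}\preceq\conj_G(n)$. This family alone answers \cite[Question 1]{DV}.
\end{example}

\subsection{Sharpness in every class}

It remains to choose parameters of small cost. Fix $2\le k<h$ and put $\varepsilon=(k/h)^{1/4}$, so that $k=\varepsilon^4h$ and $\varepsilon h\geq1$.

\begin{lemma}\label{lem:parameters}
Suppose that $\varepsilon\le1/2$. For every integer $1\le w\le k$ and every real number $\ell$ with $2\varepsilon h\le\ell\le h$, there is a parameter set $(w,s,t,j)$ with
\[
\ell-2\varepsilon h\le l\le\ell,\qquad d\geq(1-\varepsilon)w,\qquad\omega\le7\varepsilon h .
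\]
\end{lemma}

\begin{proof}
Take
\[
j=\lceil\varepsilon w\rceil,\qquad s=\lceil w/(\varepsilon j)\rceil,\qquad t=\lfloor\ell/(sj)\rfloor .
\]
Then $j\le\max\{1,w-1\}$ and $d=w-j+1\geq(1-\varepsilon)w$. Moreover,
\[
s\le2\varepsilon^{-2},\qquad w/\varepsilon\le sj\le2k/\varepsilon=2\varepsilon^3h .
\]
Hence $t\geq1$ and $\ell-2\varepsilon h\le l\le\ell$. The three terms of the cost satisfy
\[
wt\le\frac{w\ell}{sj}\le\varepsilon h,\qquad ws\le2k\varepsilon^{-2}\le2\varepsilon h,\qquad s^2j\le2\varepsilon^{-2}\cdot2\varepsilon^3h=4\varepsilon h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:B}]
By taking $C\geq10^3$ we may assume that $\varepsilon\le10^{-3}$. Put
\[
(\lambda,\tilde\lambda)=
\begin{cases}
(0,\ 1/2)&\text{if }k=2,\\
(1/4,\ 1/4)&\text{if }k=3,\\
(1/2,\ 0)&\text{if }k\geq4 .
\end{cases}
\]
If $\lambda\neq0$, choose the first parameter set by Lemma \ref{lem:parameters} with $w=k-2$ and $\ell=(\lambda-80\varepsilon)h$. Otherwise omit it. Treat the second in the same way, using $\tilde\lambda$ and $\tilde w=k-1$. The group $G$ of Proposition \ref{prop:examples} has class at most $k$, and
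\[
h(G)\le(1-160\varepsilon)h+154\varepsilon h+5\le h .
\]
The non-zero values of $\lambda$ and $\tilde\lambda$ are at least $1/4$. So $l\geq(1-328\varepsilon)\lambda h$ and $\tilde l\geq(1-328\varepsilon)\tilde\lambda h$. For an absolute constant $C$ we obtain
\begin{align*}
\mu(k,h)\geq2r\theta&\geq(2l+\tilde l-1)(1-\varepsilon)\bigl((k-2)l+(k-1)\tilde l\bigr)\\
&\geq(1-C\varepsilon)\,(2\lambda+\tilde\lambda)\bigl((k-2)\lambda+(k-1)\tilde\lambda\bigr)h^2 .
\end{align*}
In each of the three cases, $(2\lambda+\tilde\lambda)\bigl((k-2)\lambda+(k-1)\tilde\lambda\bigr)=\kappa_k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:C}]
With $C$ as in Theorem \ref{thm:B}, choose $0<c_0<1$ such that $Cc_0^{1/4}\le1/2$. Suppose that $c_0h\geq2$, and put $k'=\min\{k,\lfloor c_0h\rfloor\}$. Then $k'\geq2$ and $k'\geq c_0k/2$. The function $\mu$ is non-decreasing in $k$, and $\kappa_{k'}\geq k'/8$. Hence
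\[
\mu(k,h)\geq\mu(k',h)\geq\tfrac12\kappa_{k'}h^2\geq\frac{c_0}{32}\,kh^2 .
\]
Only finitely many pairs $(k,h)$ remain. For these, the Heisenberg group of Hirsch length $3$ gives $\mu(k,h)\geq3$ by \cite{Pen}, and we decrease the constant if necessary.
\end{proof}

When $k$ is proportional to $h$, the cost of the construction is no longer negligible, and our upper and lower bounds differ by a constant factor.

\begin{question}
Does $\mu(h-1,h)/h^3$ converge as $h\to\infty$? If so, is the limit smaller than $1/4$?
\end{question}

\end{document}
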